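\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ld}{\lambda}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bH}{\mathbf H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ma}{\mathfrak M}

\title{The range of mass fluxes of axially symmetric\\ subsonic jets impinging on a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady irrotational jets of a polytropic gas which leave an axially symmetric nozzle and strike an infinite wall. Cheng, Du and Zhang proved that a subsonic jet exists when the mass flux is below a value $M_{cr}$, which they characterized by an alternative. We remove the alternative: for every nozzle and wall, the maximal Mach number tends to one as the flux tends to $M_{cr}$. If the wall has a convex profile, in particular if it is flat, a subsonic jet exists if and only if the flux is below $M_{cr}$, and its maximal Mach number increases strictly from zero to one. For general walls this is false. Subsonic jets can reappear above $M_{cr}$, and the set of admissible fluxes can have arbitrarily many components. The proofs use a comparison theorem for the speed along the nozzle and the balance of axial momentum.
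\end{abstract}

\section{Introduction}

When a jet of gas strikes a wall, it spreads in a thin layer whose upper surface is not known in advance. The classical theory of such free streamline flows is described in \cite{BZ}. Alt, Caffarelli and Friedman developed a variational method for them \cite{AC,ACF84} and used it to construct subsonic jets \cite{ACF85}. Friedman \cite[Chapter 16]{Fr} asked for a theory of compressible and of axially symmetric impinging jets. The plane problem was treated by Cheng, Du and Wang \cite{CDW}, and the axially symmetric one by Cheng, Du and Zhang \cite{CDZ}; see also \cite{WW} on the shape of the jet.

The main theorem of \cite{CDZ} gives a unique subsonic jet for each mass flux $M_0$ in an interval $(0,M_{cr})$. About the endpoint it states an alternative: either the jets approach the sonic state as $M_0\uparrow M_{cr}$, or uniformly subsonic jets do not exist throughout any interval just above $M_{cr}$. The second case allows the family of jets to stop while it is still uniformly subsonic. Neither case says what happens at larger fluxes. Alternatives of this kind occur for rotational nozzle flows \cite{XX3}, and they remain in the later theory of rotational jets \cite{LSTX,Li}. For irrotational flow in a fixed nozzle, by contrast, the sonic state is known to be approached \cite{XX2,DXY}. The statement one would like for jets is the following.
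\begin{quote}
$(*)$ A subsonic jet exists if and only if $M_0<M_{cr}$, and its maximal Mach number tends to one as $M_0\uparrow M_{cr}$.
\end{quote}
We prove the second half of $(*)$ in general. We prove the first half for convex walls and disprove it for general walls.

\subsection{Formulation of the physical problem}

Let $x$ be the distance from the axis and $y$ the axial coordinate. The radial and axial velocities $u,v$ and the density $\rho$ of a steady irrotational flow without swirl satisfy
\begin{equation}\label{euler}
(x\rho u)_x+(x\rho v)_y=0,\qquad u_y=v_x,\qquad
\frac{q^2}{2}+\frac{c^2(\rho)}{\gamma-1}=\text{const},
\end{equation}
where $q^2=u^2+v^2$, $p=\mathcal A\rho^\gamma$ with $\gamma>1$, and $c^2=p'(\rho)$. This is the form taken by the isentropic Euler system for such flows. The nozzle and the wall are
\begin{equation}\label{nozzle}
N:\ y=g(x),\ \ 0<a<x\le b,\qquad g\in C^{2,\alpha}_{loc}((a,b]),\quad g(a+)=+\infty,
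\end{equation}
\begin{equation}\label{wall}
N_0:\ y=g_0(x),\ \ x\ge0,\qquad \|g_0'\|_{C^{1,\alpha}}<\infty,\quad g_0'(+\infty)=\tan\theta,\quad |\theta|<\tfrac\pi2 .
\end{equation}
We assume that $g_0<g$ on $(a,b]$, and that for large $y$ the nozzle is a graph over the $y$-axis with finite $C^{2,\alpha}$ norm. These are the hypotheses of \cite{CDZ}, with the smoothness understood uniformly at infinity. The further conditions of \cite{CDZ}, that $\theta\ge0$ and that $g_0$ is eventually convex, are not needed. We put $A=(b,g(b))$ and $O=(0,g_0(0))$, and let $I$ be the part of the axis above $O$. The atmospheric pressure $p_{atm}=\mathcal A\rho_0^\gamma>0$ is fixed.

\begin{defin}\label{def}
A \emph{subsonic solution} with mass flux $M_0>0$ consists of a curve $\Gamma:y=k(x)>g_0(x)$ and a flow in the domain $\Omega$ bounded by $I,N_0,N,\Gamma$, such that:
\begin{enumerate}
\item[(1)] $k\in C^1([b,\infty))$, $k(b)=g(b)$, $k'(b)=g'(b)$, and $k-g_0\to0$, $k'\to\tan\theta$ as $x\to\infty$;
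\item[(2)] $(u,v,\rho)\in C^{1,\alpha}_{loc}(\Omega)\cap C(\overline\Omega)$ solves \eqref{euler}, the velocity is tangent to $\p\Omega$, and the mass flux through the nozzle is $M_0$;
\item[(3)] $p=p_{atm}$ on $\Gamma$, and $\Ma:=\sup_\Omega q/c(\rho)<1$.
\end{enumerate}
The set of all $M_0$ for which a subsonic solution exists is denoted by $\cS$.
\end{defin}

The Bernoulli constant is part of the solution. Equivalently, so is the inlet pressure, or the constant speed $q_0$ on $\Gamma$.

\subsection{Main results}

\begin{thm}\label{T1}
Let the nozzle and the wall be as above.
\begin{enumerate}
\item[(1)] For each $M_0\in\cS$ the subsonic solution is unique. Its free boundary is analytic away from $A$, and $u>0$ in $\overline\Omega\setminus I$. The flow tends to a uniform axial flow upstream. As $x\to\infty$,
\[
(u,v)\to q_0(\cos\theta,\sin\theta),\qquad x(k-g_0)\to\frac{M_0}{2\pi\rho_0q_0\cos\theta}.
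\]
\item[(2)] The set $\cS$ is open and bounded, and contains all small $M_0>0$. The functions $\Ma$ and $q_0$ are continuous on $\cS$, $q_0$ is strictly increasing, and $\Ma\to0$ as $M_0\to0$.
\item[(3)] $\Ma\to1$ whenever $M_0\in\cS$ tends to a positive boundary point of $\cS$. In particular, let $(0,M_{cr})$ be the first component of $\cS$. Then $\Ma\to1$ as $M_0\uparrow M_{cr}$, and there is no subsonic solution for $M_0=M_{cr}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
If $g_0$ is convex, then $\cS=(0,M_{cr})$ for every nozzle, and $\Ma$ is a strictly increasing bijection from $(0,M_{cr})$ onto $(0,1)$.
\end{thm}

\begin{thm}\label{T3}
For every $\gamma>1$ and every integer $K\ge1$ there are a smooth nozzle and a smooth wall, flat near the axis and near infinity, for which $\cS$ has at least $K+1$ connected components. They satisfy all the hypotheses of \cite{CDZ}.
\end{thm}

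\begin{xrem}
The properties in Theorem \ref{T1}(1) were stated in \cite{CDZ} for $M_0<M_{cr}$. We need them on all of $\cS$ and obtain them from the construction below. Flows that actually contain sonic points are not considered in this paper.
\end{xrem}

The proofs have three main points. The first is to solve the problem with a subsonic cut-off for \emph{every} flux and to show that the maximal speed depends continuously on the flux. The cut-off, the variational formulation and the sliding argument are those of \cite{ACF85,CDZ}.

The second is that the speed at each point of the nozzle increases with the flux, although the two flow domains need not be nested. We join $A$ to the wall by a path along which the stream functions are ordered. This is in the spirit of Serrin's under-over theorem \cite{Se}. Cheng and Gu \cite{CG} recently used sign components issuing from the detachment points in a similar way, to prove uniqueness of plane incompressible asymmetric jets.

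The third is that no such monotonicity holds on a general wall. A jet either runs down to the bottom of a deep annular slot or passes over it and leaves the gas inside almost at rest. A momentum balance of Borda's type (see \cite{BZ}) decides which. For a suitable nozzle, the \emph{faster} jet is the one that passes over the slot. A sharp ridge at the bottom then prevents only the slower jet from being subsonic.

Section 2 sets up the problem with cut-off, and Section 3 solves it. Section 4 contains the comparison theorems, and Section 5 studies the critical flux. The example is constructed in Section 6, and Section 7 completes the proofs.

\section{Mathematical setting of the free boundary problem}

\subsection{Stream function setting}

We measure density and velocity in units of their sonic values. Bernoulli's law becomes
\[
\frac{q^2}2+\frac{\rho^{\gamma-1}}{\gamma-1}=\frac{\gamma+1}{2(\gamma-1)}.
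\]
Subsonic states are parametrized by $j=\rho q\in[0,1)$, and the Mach number increases from $0$ to $1$ with $j$. Write $1/\rho=H(j)$ and $q=Q(j)=jH(j)$. The function $H$ is even and analytic on $(-1,1)$, it increases on $[0,1)$, $H''(0)>0$, and
\begin{equation}\label{H}
e^{-1/2}\le\Big(\frac2{\gamma+1}\Big)^{1/(\gamma-1)}\le H\le1 .
\end{equation}
Define the stream function by $\nabla\psi=x\rho(-v,u)$, with $\psi=0$ on $I\cup N_0$. Then $j=|\nabla\psi|/x$. Let $m$ be the value of $\psi$ on $N\cup\Gamma$, and $\ld$ the value of $j$ on $\Gamma$. The sonic density is $\rho_0H(\ld)$, so in physical units
\begin{equation}\label{phys}
M_0=2\pi\sqrt{\mathcal A\gamma}\,\big(\rho_0H(\ld)\big)^{\frac{\gamma+1}2}m,\qquad
q_0=\sqrt{\mathcal A\gamma}\,\big(\rho_0H(\ld)\big)^{\frac{\gamma-1}2}Q(\ld).
\end{equation}

For $0<\e\le\frac12$ choose a smooth nondecreasing function on $[0,\infty)$ which equals $H$ on $[0,1-\e]$, is constant on $[1,\infty)$ and satisfies \eqref{H}. From now on $H$ denotes this function and $Q(j)=jH(j)$. With $\bH(\xi)=H(|\xi|)\xi$, consider
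\begin{equation}\label{eq}
\Div\bH(\nabla\psi/x)=0 .
\end{equation}

\medskip\noindent\textbf{The modified problem $(P_m)$.} Given $m>0$, find $\ld\ge0$, a curve $\Gamma$ as in Definition \ref{def}(1), and a solution $\psi$ of \eqref{eq} in $\Omega$, such that $\nabla\psi/x$ is bounded and continuous on $\overline\Omega$ and
\[
\psi=0\ \text{ on }I\cup N_0,\qquad \psi=m\ \text{ on }N\cup\Gamma,\qquad |\nabla\psi|=\ld x\ \text{ on }\Gamma .
\]

Subsonic solutions correspond exactly to solutions of $(P_m)$ with $\sup j<1-\e$ for some $\e$. We extend $\psi$ by $0$ below $N_0$ and by $m$ above $N\cup\Gamma$. We put $\phi=m-\psi$, which also solves \eqref{eq} in $\Omega$. The velocity is given by $(-v,u)=\bH(\nabla\psi/x)$, and it has a potential $\Phi$.

We use two standard groups of facts \cite{GT}.
\begin{enumerate}
\item[(L1)] Equation \eqref{eq} reads $\Div(x^{-1}H\nabla\psi)=0$, with a coefficient satisfying \eqref{H}. So the Caccioppoli, Harnack and weak Harnack inequalities hold with constants independent of $\e$. A nonnegative continuous function that solves the equation where it is positive is a subsolution.
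\item[(L2)] Equation \eqref{eq} also reads $a_{il}\p_{il}\psi=x^{-1}a_{1l}\p_l\psi$, where $(a_{il})=D\bH(\nabla\psi/x)$ is uniformly elliptic for fixed $\e$. On discs of radius $r\le x/2$ we have the estimate $|\nabla\psi|\le Cr^{-1}\osc\psi$ and $C^{2,\alpha}$ estimates, in the interior and up to the walls. The strong maximum principle and Hopf's lemma apply to $\psi_y$ and to the difference of two solutions.
\end{enumerate}

\subsection{Variational approach}

Let $W(j)=\int_0^jQ$ and $P(j)=jQ(j)-W(j)\ge0$. Physically, $P$ is the drop from the stagnation pressure. Since $W$ is convex,
\begin{equation}\label{young}
W(j)+P(\ld)\ge jQ(\ld),\qquad\text{with equality for }j=\ld .
\end{equation}
The functional of the problem is
\[
J(\psi)=\int x\Big[W\big(|\nabla\psi|/x\big)+P(\ld)\chi_{\{\psi<m,\ x>b\}}\Big]dx\,dy .
\]
We quote the local theory of its minimizers. It is due to Alt, Caffarelli and Friedman, in \cite{ACF84} for constant $h$ and in \cite{ACF85} for the axially symmetric case; see also \cite[Sections 2 and 3]{CDZ}. The function $F(t)=2W(\sqrt t)$ satisfies their conditions $c\le F'\le C$ and $0\le F''\le C/(1+t)$.

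\begin{prop}\label{ACF}
Let $B\subset\mathbb R^2$ be a disc, $h$ an affine function of $x$ with $\frac12\le h\le2$ on $B$, and $\ld>0$. Let $w\ge0$ minimize $\int_Bh[W(|\nabla w|/h)+P(\ld)\chi_{\{w>0\}}]$ for its boundary values.
\begin{enumerate}
\item[(a)] $w$ is locally Lipschitz, and $\Div\bH(\nabla w/h)=0$ in $\{w>0\}$.
\item[(b)] If $X\in\overline{\{w>0\}}$ and $B_r(X)\subset B$, then $\sup_{B_r(X)}w\ge c\ld r$, with $c=c(\gamma,\e)>0$.
\item[(c)] The free boundary $B\cap\p\{w>0\}$ is locally a smooth curve with $\{w>0\}$ on one side. The function $w$ is smooth up to it, and $|\nabla w|=\ld h$ on it.
\item[(d)] A bounded sequence of minimizers with $h_n\to h$ and $\ld_n\to\ld>0$ has a subsequence converging locally uniformly to a minimizer. The free boundaries converge locally in $C^1$, and the gradients converge locally uniformly up to them.
\end{enumerate}
\end{prop}

After scaling, this applies to $\phi$ in discs of radius at most $x/2$ contained in $\{x>b,\ y>g_0\}$. Part (b) then reads $\sup_{B_r(X)}\phi\ge c\ld xr$.

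\subsection{Two local lemmas}

\begin{lem}\label{length}
Let $G'\Subset G\Subset\{x>0\}$. Let $w\ge0$ be continuous in $G$ and solve \eqref{eq} in $\{w>0\}$. Let $\Sigma$ be a union of smooth arcs of $\p\{w>0\}$ on which $|\nabla w|=\ld x$. Then
\[
Q(\ld)\,\mathcal H^1(\Sigma\cap G')\le C\sup_Gw,
\]
where $C=C(G,G')$ does not depend on $\e$.
\end{lem}

\begin{proof}
By (L1), $\Div\bH(\nabla w/x)$ is a nonnegative measure. Its density on $\Sigma$ is $Q(\ld)$. Test with a cut-off function and apply Caccioppoli's inequality.
\end{proof}

A free boundary issuing from $A$ has length at least $r$ in $B_r(A)$. Therefore
\begin{equation}\label{lam}
\ld\le Cm,
\end{equation}
where $C$ depends only on $b$ and on $\dist(A,N_0)$.

\begin{lem}\label{flat}
Let $\mathcal R$ be a rectangle bisected by a segment $\ell\subset\{x=b\}$, and let $\xi=\pm(x-b)$. Let $w_n\ge0$ be continuous in $\mathcal R$ and solve \eqref{eq} in $\{w_n>0\}$. Assume that $\mathcal R\cap\p\{w_n>0\}$ is smooth and that $|\nabla w_n|=\ld_nx$ on it. Suppose that $\ld_n\to\ld\ge0$, that $w_n=0$ for $\xi\le-o(1)$, and that $w_n\to w$ uniformly, with $w>0$ for $\xi>0$. Then $\p_\xi w=\ld b$ on $\ell$, from the side $\xi>0$.
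\end{lem}

\begin{proof}
The limit solves \eqref{eq} for $\xi>0$ and is smooth up to $\ell$. Suppose that $\mu=\p_\xi w(X_0)\ne\ld b$ at some $X_0=(b,y_0)\in\ell$. Take $\mu'$ strictly between $\mu$ and $\ld b$. For large $M$, the functions
\[
\eta_\pm=\mu'\xi\pm\big(M\xi^2-(y-y_0)^2\big)
\]
are a strict subsolution and a strict supersolution near $X_0$.

If $\mu>\ld b$, then $w-\eta_+$ has a strict local minimum at $X_0$. So $w_n-\eta_+$ has local minima at points $X_n\to X_0$. These lie neither in $\{w_n>0\}$ nor in the interior of $\{w_n=0\}$. Hence $|\nabla\eta_+(X_n)|\le\ld_nx$, which contradicts $\mu'>\ld b$.

If $\mu<\ld b$, then $w-\eta_-$ has a strict local maximum at $X_0$ relative to $\{\xi\ge0\}$. So $w_n-\eta_-$ has local maxima relative to $\overline{\{w_n>0\}}$ at points $X_n\to X_0$. These lie on the free boundary. Hence $|\nabla\eta_-(X_n)|\ge\ld_nx$, which contradicts $\mu'<\ld b$.
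\end{proof}

\section{The modified problem for an arbitrary flux}

In Sections 3 and 4 the cut-off $\e$ is fixed and $m>0$ is arbitrary.

\subsection{Minimizers in a bounded domain}

Let $D=\{0<x<l,\ g_0(x)<y<L\}$, where $l>b+2$ and $L$ exceeds $g(b)+2$ and $\max_{[0,l]}g_0+2$. For $\ld\ge0$ we minimize $J$ over $D$ under the following conditions:
\begin{itemize}
\item $\psi=0$ on $I\cup N_0$, and $\psi=m$ on $\{a<x\le b,\ y\ge g(x)\}$;
\item $\psi=m\min\{x^2/a^2,1\}$ on $y=L$, and $\psi=m\min\{y-g_0(l),1\}$ on $x=l$.
\end{itemize}
A minimizer exists by the direct method, and $0\le\psi\le m$. It solves \eqref{eq} in $\{\psi<m\}$, and also in the whole part of $D\cap\{x<b\}$ below $N$. Since $mx^2/a^2$ solves \eqref{eq}, comparison in $\{x<a\}$ gives
\begin{equation}\label{axis}
0\le\psi\le mx^2/a^2 .
\end{equation}
Minimizers are H\"older continuous up to the boundary, with local bounds that are uniform for bounded $m$ and $\ld$ \cite{GG}.

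\begin{lem}\label{box}
The minimizer is unique, nondecreasing in $y$, and continuous in $\ld$. For $b<x<l$ the set $\{\psi<m\}$ is the region under the graph of a continuous function $k\le L$, which is smooth where $k<L$. For every small $\delta>0$ there is a $\ld>0$ such that $k(b+\delta)=g(b)$.
\end{lem}

\begin{proof}
By the maximum principle, each component of $\{\psi<m\}$ reaches the part of $\p D$ where the data are less than $m$. That part is connected, so $\{\psi<m\}$ is connected.

Let $\psi_1,\psi_2$ be minimizers, extended above $y=L$ independently of $y$. Put $\psi_1^t(x,y)=\psi_1(x,y-t)$ for $t>0$. The function $\psi_3=\max\{\psi_1^t,\psi_2\}$ is admissible, and $\min\{\psi_1^t,\psi_2\}$ is admissible for the translated problem. Their energies have the same sum as those of $\psi_2$ and $\psi_1^t$. Hence $\psi_3$ is a minimizer. It equals $\psi_2$ near $N_0$, and therefore on $\{\psi_3<m\}$ by the strong maximum principle. By connectedness $\psi_3=\psi_2$, that is, $\psi_1^t\le\psi_2$. This proves uniqueness and monotonicity. Continuity in $\ld$ follows by compactness.

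The strong maximum principle gives $\psi_y>0$ in $\{\psi<m\}$. Suppose that the free boundary had a vertical tangent at some point. There $\psi_y=0$, and differentiating $|\nabla\psi|^2=\ld^2x^2$ along the curve gives $\psi_{xy}=0$. This contradicts Hopf's lemma for $\psi_y$. So $\psi_y>0$ on the free boundary, and the assertion on $k$ follows from Proposition \ref{ACF}(c).

Let $A_\delta=(b+\delta,g(b))$. The set of $\ld\ge0$ with $\psi(A_\delta)<m$ is open and contains $0$. The set of $\ld$ for which $\psi=m$ near $A_\delta$ is open and contains all large $\ld$, by Proposition \ref{ACF}(b). These two disjoint sets cannot cover $[0,\infty)$.
\end{proof}

\subsection{The continuous fit condition}

Let $m_n\to m>0$ and $\delta_n\downarrow0$, and let the domains $D_n$ exhaust the region above $N_0$. Let $(\psi_n,\ld_n,k_n)$ be given by Lemma \ref{box}. The argument for \eqref{lam} bounds $\ld_n$. Along a subsequence, $\ld_n\to\ld\ge0$ and $\psi_n\to\psi$ locally uniformly. The limit is nondecreasing in $y$ and satisfies \eqref{axis}. It solves \eqref{eq} in $\{\phi>0\}$, where $\psi_y>0$. It also solves \eqref{eq} in the part of $\{x<b\}$ between $N_0$ and $N$, so $\phi>0$ there.

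\begin{prop}\label{fit}
We have $\ld>0$, and $\psi$ is a local minimizer of $J$ in $\{x>b,\ y>g_0\}$. The set $\{\phi>0\}$ is the region under $N$ and under a curve $\Gamma:y=k(x)$, where $k\in C([b,\infty))\cap C^\infty((b,\infty))$ and $k(b)=g(b)$. On $\Gamma\setminus\{A\}$ we have $|\nabla\psi|=\ld x$ and $\psi_y>0$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We make two observations.

(i) \emph{There is no vertical boundary segment on which $\phi=0$ and $\phi_x$ is constant, with $\phi>0$ on one side.} Indeed, $\phi_y=\phi_{xy}=0$ on such a segment, contrary to Hopf's lemma.

(ii) \emph{Let $B$ be a disc between the walls. If $\ld=0$, or if $\phi>0$ almost everywhere in $B$, then $\phi$ solves \eqref{eq} in $B$.} Indeed, let $w_n$ solve \eqref{eq} in $B$ with the boundary values of $\phi_n$. Minimality and uniform convexity give
\[
\int_B|\nabla(\phi_n-w_n)|^2\le CP(\ld_n)\,|B\cap\{\phi_n=0\}|\to0 .
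\]

\textbf{Step 2.} The function $\phi$ cannot be positive immediately to the right of a segment of $\{x=b,\ y>g(b)\}$. Otherwise Lemma \ref{flat} applies to $\phi_n\chi_{\{x>b+\delta_n\}}$, because $\phi_n(b+\delta_n,y)=0$ for $y\ge g(b)$, and it contradicts (i). If $\ld=0$, then (ii) makes $\phi$ positive for all $x>b$. Thus $\ld>0$, and $\psi$ is a local minimizer in $\{x>b,\ y>g_0\}$ by Proposition \ref{ACF}(d).

\textbf{Step 3.} The function $\phi(x,+\infty)$ is bounded on $[b,\infty)$ and vanishes at $b$. It is affine in $x^2$ on each interval where it is positive. Hence it vanishes identically. By Proposition \ref{ACF}(b), the height $k(x)$ of $\{\phi>0\}$ is finite for $x>b$. As in Lemma \ref{box}, $k$ is smooth and $\psi_y>0$ on its graph. By Lemma \ref{length} the graph has locally finite length up to the line $x=b$, so $k(b+)$ exists in $(g_0(b),\infty]$. By Step 2, $k(b+)\le g(b)$.

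\textbf{Step 4.} It remains to show that $\phi(b,y)>0$ for $y<g(b)$. Suppose that $\phi(b,y_0)=0$ with $y_0<g(b)$. If $k(b+)>y_0$, then $\phi$ vanishes on a segment and is positive on both sides of it. This contradicts (ii) and the strong maximum principle. So $k(b+)\le y_0$.

Fix $y_0<y_1<y_2<g(b)$. By Proposition \ref{ACF}(b) there are $\xi_n\to b$, with $\xi_n>b+\delta_n$, such that $\phi_n(\xi_n,y)=0$ for $y\ge y_1$. We claim that $\phi_n(b,y_2)>0$ for large $n$. If not, then along a subsequence $\phi_n\chi_{\{b<x<\xi_n\}}$ is continuous in $\{y>y_2\}$ and tends to zero locally uniformly. Its free boundary descends from the level $g(b)$ to the level $y_2$, which contradicts Lemma \ref{length}.

By the claim, $\phi_n>0$ on $\{b\}\times(y_1,y_2)$. So Lemma \ref{flat} applies to $\phi_n\chi_{\{x<\xi_n\}}$ near this segment, and it contradicts (i).
\end{proof}

By Hopf's lemma, $\psi_y>0$ also on $N\setminus\{A\}$ and on $N_0\setminus\{O\}$. Thus all streamlines off the axis are graphs over $x$.

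\subsection{The smooth fit condition}

Write $(u,v)=e^\tau(\cos\omega,\sin\omega)$, with $|\omega|<\pi/2$. Let $\p_\parallel$ be the derivative along the flow, and $\p_\perp$ the derivative in the direction of $\nabla\psi$. Irrotationality and conservation of mass read
\begin{equation}\label{intr}
\p_\perp\tau=\p_\parallel\omega,\qquad
\p_\perp\omega=-\frac{Q(j)}{jQ'(j)}\,\p_\parallel\tau-\frac{\cos\omega}x .
\end{equation}
Smooth fit is known in closely related settings \cite{ACF85,CDZ}. We include a proof because we need a H\"older estimate at $A$.

\begin{lem}\label{smooth}
For some $\beta>0$, the curve $N\cup\Gamma$ is $C^{1,\beta}$ near $A$, and $\nabla\psi$ is $C^\beta$ in $\overline\Omega$ near $A$.
\end{lem}

\begin{proof}
\textbf{Step 1.} For small $r$, let $\gamma_r$ be the arc of $\Omega\cap\p B_r(A)$ through the point directly below $A$. It cuts off a relative neighborhood $D_r$ of $A$. Each streamline that meets $D_r$ enters and leaves through $\gamma_r$, and $\Phi$ increases along it. So $\osc_{D_r}\Phi\le\osc_{\gamma_r}\Phi$. The right side tends to zero along a sequence of radii, because $\nabla\Phi\in L^2$ near $A$. Hence $\Phi$ is continuous at $A$.

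It follows that $(\Phi,\psi)$ maps a neighborhood of $A$ in $\overline\Omega$ homeomorphically onto a closed half-disc $B^+$. The point $A$ goes to the center, and $N$ and $\Gamma$ go to the two halves of the diameter. We use $(\Phi,\psi)$ as coordinates. Then $\p_\parallel=q\,\p_\Phi$ and $\p_\perp=xj\,\p_\psi$, and $xj$ is comparable to $q$.

\textbf{Step 2.} Consider discs of radius $r$ in $B^+$, or half-discs centered on the diameter, with a fixed center. Let $S(r)$ be the area of the preimage, which is comparable to $\int q^{-2}d\Phi\,d\psi$ over the disc. The preimage of the circular arc has length $l(r)\le C(rS'(r))^{1/2}$. The rest of the boundary of the preimage consists of an arc of $\Gamma$, of length at most $2r/Q(\ld)$, and an arc of $N$, of length at most $C(l(r)+r)$. The isoperimetric inequality gives $S\le CrS'+Cr^2$. Therefore, for some $\beta>0$ and all discs $B_r$ near the center,
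\begin{equation}\label{morrey}
\int_{B_r\cap B^+}q^{-2}\,d\Phi\,d\psi\le Cr^{2\beta}.
\end{equation}

\textbf{Step 3.} Extend $g$ beyond $b$ as a $C^2$ function, and put $\tilde\omega=\omega-\arctan g'(x)$. By \eqref{intr},
\[
\tau_\psi=b_1\tilde\omega_\Phi+O(1/q),\qquad \tau_\Phi=-b_2\tilde\omega_\psi+O(1/q),
\]
with $b_1,b_2$ between two positive constants. Moreover $\tilde\omega=0$ on $N$, and $\tau$ is constant on $\Gamma$.

Let $\eta$ be a cut-off function vanishing near the center. Let $\kappa$ be a constant, equal to $0$ if the support of $\eta$ meets the image of $N$. Then $\int d(\eta^2(\tilde\omega-\kappa))\wedge d\tau=0$, which gives
\[
\int\eta^2|\nabla\tilde\omega|^2\le C\int|\nabla\eta|^2|\tilde\omega-\kappa|^2+C\int\eta^2q^{-2}.
\]
Since $\tilde\omega$ is bounded, a logarithmic cut-off removes the restriction at the center. Poincar\'e's inequality on annuli and half-annuli, together with \eqref{morrey}, now gives by hole filling
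\[
\int_{B_r\cap B^+}\big(|\nabla\tilde\omega|^2+|\nabla\tau|^2\big)\le Cr^{2\beta},
\]
with a smaller $\beta$. By Morrey's lemma, $\tau$, $\omega$ and $x$ are H\"older continuous. In particular $q$ is bounded above and below. So $(\Phi,\psi)\mapsto(x,y)$ is a $C^{1,\beta}$ diffeomorphism up to the boundary.
\end{proof}

\subsection{The axis, the wall and the far field}

\begin{lem}\label{ax}
For $x\le a/2$ we have $j\le Cm$. The velocity is smooth across $I\setminus\{O\}$, and $j\le C|X-O|^\beta$ near $O$, uniformly for bounded $m$. As $y\to+\infty$ in the nozzle, $\nabla\psi/x\to(2m/a^2,0)$ uniformly.
\end{lem}

\begin{proof}
The first bound follows from \eqref{axis} and (L2) on discs of radius $x/2$. As a function on $\mathbb R^3$, $\Phi$ is then a Lipschitz weak solution of the uniformly elliptic equation $\Div(\rho\nabla\Phi)=0$, where $\rho=1/H$ is a smooth function of $|\nabla\Phi|^2$. So $\Phi$ is smooth across the axis, with uniform estimates.

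The bounded function $\Psi=\psi/x^2$ satisfies
\[
a_{il}\p_{il}\Psi+\frac3xa_{11}\Psi_x=-\frac3xa_{12}\Psi_y,\qquad |a_{12}|\le Cx|\Psi_y| .
\]
Regard $x$ as the radius in $\mathbb R^4$. The left side is then a uniformly elliptic operator in $\mathbb R^5$, and $e^{C\Psi}-1$ is a subsolution which vanishes on the wall. Let $\mu(r)$ be its maximum on $|X-O|=r$. The boundary weak Harnack inequality \cite[Theorem 9.27]{GT} gives $\mu(r)\le\vartheta\max\{\mu(r/2),\mu(2r)\}$ with $\vartheta<1$. Iteration gives $\mu(r)\le Cr^\beta$, and (L2) gives the bound on $j$.

Finally, $\psi(x,+\infty)$ solves \eqref{eq} in $(0,a)$ with boundary values $0$ and $m$. It therefore equals $mx^2/a^2$. The uniform estimates give the convergence of the gradient.
\end{proof}

\begin{lem}\label{wallest}
Let $Z\in N_0$ have abscissa $x\ge a/4$, and let $r_0\le a/8$. Suppose that $B_{2r_0}(Z)$ does not meet $N$, and that it meets $N_0$ in one arc of curvature at most $1/r_0$. Then, with constants depending only on $\gamma$ and $\e$,
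\[
\dist(Z,\Gamma)\ge\min\Big\{r_0,\frac{cm}{\ld x}\Big\},\qquad j(Z)\le C\Big(\ld+\frac m{xr_0}\Big).
\]
\end{lem}

\begin{proof}
Suppose that $d=\dist(Z,\Gamma)<r_0$. In $B_d(Z)$ the function $\phi$ is a positive supersolution, equal to $m$ below the wall. So $\phi\ge cm$ in $B_{d/2}(Z)$ by (L1). Hopf's barrier in $B_d(Z)\setminus B_{d/2}(Z)$ gives $\ld x\ge cm/d$ at the point where the disc touches $\Gamma$. The second bound follows from the first and (L2).
\end{proof}

\begin{lem}\label{far}
As $x\to\infty$,
\[
k'\to\tan\theta,\qquad x(k-g_0)\to\frac m{\ld\cos\theta},\qquad \frac{\nabla\psi}x\to\ld(-\sin\theta,\cos\theta).
\]
The convergence is uniform when $m$ and $\ld$ range over compact subsets of $(0,\infty)$.
\end{lem}

\begin{proof}
Take a sequence of such flows with parameters converging to $m$ and $\ld$, and let $x_n\to\infty$. Put $Z_n=(x_n,g_0(x_n))$ and $w_n(X)=\phi_n(Z_n+X/x_n)$. These are minimizers as in Proposition \ref{ACF}, with $h_n\to1$. The walls converge to the line $t=0$, where $t=X_2\cos\theta-X_1\sin\theta$. By Proposition \ref{ACF}(b) and Lemma \ref{wallest}, the distance from the free boundaries to the walls lies between two positive constants.

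A subsequence converges to a minimizer $w$ in $\{t>0\}$, with $w=m$ on $t=0$. Let $d_+=\sup\{t:w>0\}$ and $d_-=\inf\{t:w=0\}$, so that $0<d_-\le d_+<\infty$. The maximum principle in strips gives
\[
m(1-t/d_-)\le w\le m(1-t/d_+)_+ .
\]
Translating along the wall and passing to a limit, we may assume that $d_+$ is attained at a free boundary point. There $\ld\le m/d_+$. In the same way $\ld\ge m/d_-$. Hence $w=(m-\ld t)_+$, and the lemma follows from Proposition \ref{ACF}(d) and (L2).
\end{proof}

We have shown that \emph{$(P_m)$ has a solution for every $m>0$}, and that every limit in Section 3.2 is a solution.

\section{Uniqueness and comparison of jets}

\subsection{The speed on the free boundary}

We first record a maximum principle. Let $\phi_1,\phi_2$ be solutions with fluxes $m_1\le m_2$, and write $\phi_i^t(x,y)=\phi_i(x,y-t)$. Suppose that $\phi_1$ and $\phi_2^t$ solve \eqref{eq} in an open set $G\subset\Omega_1$. Then
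\begin{equation}\label{mp}
\phi_1\le\phi_2^t\ \text{ on }\p G\quad\Longrightarrow\quad \phi_1\le\phi_2^t\ \text{ in }G .
\end{equation}
Indeed, $z=(\phi_1-\phi_2^t)_+$ is bounded, and it is $O(x^2)$ near the axis. For a cut-off $\eta$ at distance $R$ from $O$, Caccioppoli's inequality gives
\[
\int_Gx^{-1}\eta^2|\nabla z|^2\le C\int_Gx^{-1}z^2|\nabla\eta|^2=O(1/R).
\]
Comparison with constants shows in the same way that $0<\phi_i<m_i$ in $\Omega_i$.

Every solution of $(P_m)$ has $\ld>0$, by Hopf's lemma at a point of $\Gamma$ touched by an interior disc. Near a point of $\Gamma\setminus\{A\}$, the partial hodograph transform \cite{KN} turns $\psi$ into a $C^1$ weak solution of a uniformly elliptic conormal problem with smooth coefficients. So $\Gamma\setminus\{A\}$ is smooth, and it is analytic if $\ld<1-\e$.

\begin{prop}\label{uniq}
The solution of $(P_m)$ is unique. The constant $\ld=\ld(m)$ is continuous and strictly increasing, and $\psi$ depends continuously on $m$, locally uniformly.
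\end{prop}

\begin{proof}
Let $m_1\le m_2$ and $t=\sup(k_1-k_2)\ge0$. By \eqref{mp} in $\Omega_1\cap\{y>g_0+t\}$, we have $\phi_2^t\ge\phi_1$.

If $t>0$, the supremum is attained at some $x>b$, since $k_1-k_2$ vanishes at $b$ and at infinity. On the translated wall below this point, $\phi_2^t=m_2>\phi_1$. So Hopf's lemma gives $\ld_2>\ld_1$. If $t=0$, comparing the gradients at $A$ gives $\ld_2\ge\ld_1$.

For $m_1=m_2$ we may interchange the two solutions. Thus $\ld_1=\ld_2$, hence $k_1=k_2$ and $\phi_1=\phi_2$. In particular every solution has the properties found in Section 3.

Now let $m_1<m_2$ and $t=0$. By Lemma \ref{smooth}, near $A$ the positive function $\phi_2-\phi_1$ solves a divergence form equation with H\"older coefficients in the $C^{1,\beta}$ domain $\Omega_1$. Hopf's lemma is valid in this situation \cite[Lemma 7]{FG}, and it gives $\ld_2>\ld_1$.

Finally, let $m_n\to m>0$. Each of the solutions with flux $m_n$ is a limit of minimizers from Lemma \ref{box}. Section 3.2, applied to a diagonal sequence, and uniqueness give the continuity.
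\end{proof}

\subsection{The speed on the nozzle}

\begin{prop}\label{mono}
If $m_1<m_2$, then $j_1<j_2$ at every point of $N$.
\end{prop}

\begin{proof}
At $A$ this is the inequality $\ld_1<\ld_2$. It implies that $G=\{X\in\Omega_2:\phi_2>\phi_1\}$ contains a short vertical segment below $A$. Let $U$ be the component of $G$ containing this segment. The set $E=\Omega_2\cap\{\phi_2>m_1\}$ is connected, lies in $G$, and contains a one-sided neighborhood of $N_0$.

\textbf{Step 1.} \emph{$U$ contains $E$.} Otherwise $\phi_2\le m_1$ on $\overline U$. By Lemma \ref{ax}, all cross-sections far up the nozzle lie in $G$ and meet $E$. So $U$ can be unbounded only downstream.

For $(x,y)\in\overline U$, let $h(x,y)\ge0$ be the unique number such that
\[
(x,y-h)\in\overline{\Omega_1},\qquad \phi_1(x,y-h)=\phi_2(x,y).
\]
The function $h$ is continuous and is positive in $U$. It vanishes on $\p U\cap\Omega_2$ and on $\overline U\cap N$, including $A$. It tends to zero downstream, since $h\le k_2-g_0$. So $h$ attains a maximum $t>0$ at some point $X_0\in U\cup\Gamma_2$, $X_0\ne A$. We have $\phi_1^t\ge\phi_2$ in $U$, with equality at $X_0$.

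If $X_0\in\Gamma_2$, then $k_1<k_2$ there, so $U$ contains all points of $\Omega_2$ near $X_0$. The curves $\Gamma_2$ and $\Gamma_1+(0,t)$ touch at $X_0$, and comparing gradients gives $\ld_1\ge\ld_2$. This is false.

If $X_0\in U$, the strong maximum principle shows that $\{h=t\}$ is open in $U$. Then $h\equiv t$ in $U$, contrary to $h(A)=0$.

\textbf{Step 2.} By Step 1 there is a simple arc in $U$ from $A$ to a point of $N_0\setminus\{O\}$. It divides $\Omega_2$ into two parts. Let $\Omega'$ be the part adjacent to $N$. Its boundary consists of $N$, $I$, the arc and a piece of $N_0$, so $\phi_2\ge\phi_1$ on $\p\Omega'$. Applying \eqref{mp} to $\Omega'\cap\{\phi_1>\phi_2\}$, we obtain $\phi_2\ge\phi_1$ in $\Omega'$.

Both functions solve \eqref{eq} in a connected one-sided neighborhood of $N\setminus\{A\}$ contained in $\Omega'$. They differ far upstream and vanish on $N$. Hopf's lemma gives $j_2>j_1$ on $N\setminus\{A\}$.
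\end{proof}

\section{The critical mass flux}

Let $j^*_\e(m)=\sup_\Omega j$ for the solution of $(P_m)$ with cut-off $\e$. Let $\overline N$ be $N$ together with its point at infinity, where we put $j=2m/a^2$. Then $j$ is continuous on the compact set $\overline N$, and $j(A)=\ld$.

\begin{lem}\label{maxsp}
If $j_\e^*(m)>\max\{\ld,2m/a^2\}$, then the supremum is attained either at a point of $N$ where $g''>0$, or at a point of $N_0$ where $g_0''<0$.
\end{lem}

\begin{proof}
By Lemmas \ref{ax} and \ref{far} the supremum is attained at some point $X_0\notin\Gamma\cup\{O\}$. Let $\mathbf e\in\mathbb R^3$ be the direction of the flow at $X_0$. The function $\p_{\mathbf e}\Phi$ solves a linear elliptic equation in three dimensions and has its maximum at $X_0$. It is not constant, since it vanishes at $O$. So $X_0$ lies on $N$ or on $N_0$, and by Hopf's lemma $q$ has a positive outward derivative there. This means $\p_\perp\tau>0$ on $N$, or $\p_\perp\tau<0$ on $N_0$. Now use the first equation in \eqref{intr}.
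\end{proof}

\begin{lem}\label{cont}
The function $j_\e^*$ is continuous on $(0,\infty)$ and tends to $0$ as $m\to0$. If $g_0$ is convex, it is strictly increasing.
\end{lem}

\begin{proof}
By Lemma \ref{maxsp}, $j_\e^*=\max\{\max_{\overline N}j,\ \sup_{N_0}j\}$. At each point of $\overline N$, the value of $j$ is continuous in $m$ and tends to $0$ with $m$. This follows from Proposition \ref{uniq}, \eqref{lam} and (L2). The value is strictly increasing in $m$ by Proposition \ref{mono}. By Dini's theorem, $\max_{\overline N}j$ is continuous and tends to $0$ with $m$. It is also strictly increasing.

On compact subsets of $N_0\setminus\{O\}$, $j$ depends continuously on $m$ by (L2). Lemmas \ref{ax} and \ref{far} control it uniformly near $O$ and near infinity. So $\sup_{N_0}j$ is continuous. It is at most $Cm$ by Lemmas \ref{ax} and \ref{wallest} and \eqref{lam}.

If $g_0$ is convex, Lemma \ref{maxsp} gives $j_\e^*=\max_{\overline N}j$.
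\end{proof}

Let $S$ be the set of normalized fluxes $m$ of subsonic solutions. Then
\begin{equation}\label{S}
S=\bigcup_{0<\e\le1/2}S_\e,\qquad S_\e=\{m:\ j_\e^*(m)<1-\e\}.
\end{equation}
Any two subsonic solutions solve the modified problem for a common $\e$. So the solution belonging to $m\in S$ does not depend on $\e$, and we write $j^*(m)$ for its supremum of $j$.

\begin{prop}\label{crit}
The set $S$ is open, contains all small $m$, and lies in $(0,a^2/2)$. On $S$, the function $\ld$ is continuous and strictly increasing, and $j^*$ is continuous. If $m_n\in S$ and $m_n\to m\notin S$ with $m>0$, then $j^*(m_n)\to1$. If $g_0$ is convex, then $S$ is an interval and $j^*$ is strictly increasing.
\end{prop}

\begin{proof}
Each $S_\e$ is open and contains all small $m$, by Lemma \ref{cont}. Also $2m/a^2\le j^*(m)<1$ on $S$. The assertions on $\ld$ and on the continuity of $j^*$ follow from Proposition \ref{uniq} and Lemma \ref{cont}.

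Suppose that $j^*(m_n)\le1-2\e$ along a subsequence. Then $j^*(m_n)=j_\e^*(m_n)$, so $j_\e^*(m)\le1-2\e$ and $m\in S$, a contradiction. For convex $g_0$, Lemma \ref{cont} shows that each $S_\e$ is an interval with left endpoint $0$, on which $j^*$ increases strictly.
\end{proof}

\section{Subsonic jets above the critical mass flux}

\subsection{The nozzle and the wall}

Fix $K$, and let $n$ be large. We take $a=1$, $b=1+1/n$ and $A=(b,0)$. The nozzle is $x=1+f(y)/n$ for $y\ge0$. Here $f$ is a fixed smooth function with bounded derivatives, affine on $[0,2]$, with $f(0)=1$, $f'<0$ and $f(+\infty)=0$.

The wall depends on $n$, on numbers $\sigma_1,\dots,\sigma_K\in[1,3]$, and on small numbers $\delta_1,\dots,\delta_K>0$. Begin with the vertical segments $-n\le y\le n$ at
\[
x=R:=\tfrac32,\qquad x=c_i:=2i,\qquad x=d_i:=(c_i^2+\sigma_i)^{1/2}\qquad(1\le i\le K).
\]
Join them into one smooth curve by the following pieces. Each is a graph over $x$ whose shape does not depend on $n$.
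\begin{itemize}
\item In $-n-1\le y\le-n$, an increasing piece, horizontal near the axis, leads from the axis to $(R,-n)$. It closes the \emph{cup} $0<x<R$, into which the nozzle dips.
\item In $n\le y\le n+1$, crests join $R$ to $c_1$ and $d_i$ to $c_{i+1}$. A last piece joins $d_K$ to a horizontal half-line.
\item In $-n-1\le y\le-n$, a piece joins $c_i$ to $d_i$ and closes the $i$th \emph{slot}. In a disc of fixed radius about a point $V_i=(x_i,y_i)$, it is the \emph{ridge} $y-y_i=-|x-x_i|$, with the corner rounded off inside $B_{\delta_i}(V_i)$.
\end{itemize}
Outside the ridge discs, the pieces are chosen with uniformly bounded geometry.

Finally, add to the abscissa of the curve a smooth nondecreasing function of arclength, of $C^3$ norm at most $1/n$. We take it to vanish near the axis, to be constant on each ridge and near infinity, and to have positive derivative on the closed vertical segments. The result is a smooth graph $N_0$. We keep the notation $V_i$ for the translated vertices.

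By \eqref{lam}, $\ld\le Cm$ with $C$ independent of all these parameters and of $\e$. So for small $m$, both $\ld$ and
\[
s:=2m
\]
lie in $[0,\frac12]$, where $Q,W,P$ do not depend on $\e$. Consider
\[
F(\ld)=\tfrac54P(\ld)-sQ(\ld)-W(s).
\]
We have $F(0)<0$ and $F'=(\frac54\ld-s)Q'$. So for small $m$, $F$ has exactly one zero $\ld_m$ in $[0,\frac12]$, and it is negative to the left of it. Define
\[
\sigma^*(m)=\frac{4mQ(\ld_m)}{P(\ld_m)} .
\]

\begin{lem}\label{expand}
For small $m$ we have $s/\ld_m=\frac12+O(m^2)$, $\sigma^*(m)\in(2,3)$, and $\sigma^*$ is strictly increasing.
\end{lem}

\begin{proof}
Write $Q(j)=H(0)(j+\kappa j^3+\cdots)$, where $\kappa>0$. Then
\[
W=H(0)\big(\tfrac12j^2+\tfrac14\kappa j^4+\cdots\big),\qquad P=H(0)\big(\tfrac12j^2+\tfrac34\kappa j^4+\cdots\big).
\]
With $t=s/\ld$, the equation $F=0$ becomes
\[
\tfrac54\big(1+\tfrac32\kappa\ld^2\big)=2t(1+\kappa\ld^2)+t^2+\tfrac12\kappa t^4\ld^2+O(\ld^4).
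\]
By the implicit function theorem, $t=\frac12+\frac9{32}\kappa\ld^2+O(\ld^4)$, analytically in $\ld^2$. Hence $\ld_m$ increases with $m$, and
\[
\sigma^*=4t\big(1-\tfrac12\kappa\ld_m^2+O(\ld_m^4)\big)=2+\tfrac18\kappa\ld_m^2+O(\ld_m^4).\qedhere
\]
\end{proof}

Fix $m_0$ so small that all the above holds for $m\le m_0$, with $s/\ld_m<\frac35$.

\subsection{The balance of axial momentum}

In Sections 6.2 and 6.3 we fix $m\le m_0$ and consider solutions of $(P_m)$, with any cut-off, which satisfy a given bound $j\le\Lambda$. Constants, and lower bounds on $n$, may depend on $\gamma,K,m,\Lambda$. \emph{They do not depend on $\e$ or on the $\delta_i$.} They depend on $\sigma_i$ only when the $i$th slot is discussed, and the constants do not depend on $n$. We call the set $\{x>b,\ \psi=m\}$ the \emph{air}.

By \eqref{eq}, the vector field
\[
\mathbf T=\big(v\psi_y,\ x(W(j)+P(\ld))-u\psi_y\big)
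\]
is divergence free in $\Omega$. On a streamline with unit normal $\nu$,
\[
\mathbf T\cdot\nu=x\big(P(\ld)-P(j)\big)\nu_2 .
\]
In particular $\mathbf T\cdot\nu=0$ on $\Gamma$ and on $I$. For a horizontal section at height $y\in[-n,n]$ of the cup, of a part of the cup, or of a slot, define
\[
e(y)=\int x\big(W(j)+P(\ld)\big)dx,\qquad \cF(y)=\int\mathbf T_2\,dx=e(y)-\int u\psi_y\,dx .
\]
The integrals are taken over the part of the section in $\Omega$. Since $0\le u\le\Lambda$, $\psi_y\ge0$ and $0\le\psi\le m$,
\begin{equation}\label{eF}
e\ge\cF,\qquad \int(e-\cF)\,dy\le C .
\end{equation}
By \eqref{young}, we also have
\begin{equation}\label{cost}
e(y)\ge Q(\ld)\int|\psi_x|\,dx .
\end{equation}

The nozzle and the steep parts of the wall have horizontal extent $O(1/n)$, and $P(j)\ge0$. The divergence theorem therefore gives, for a constant $\cF_0$ and $|y|\le n$,
\begin{equation}\label{bottom}
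\cF_{\rm cup}(y)=\cF_0+O(1/n),\qquad \cF_0\le\tfrac12P(\ld)R^2,\qquad
\cF_{{\rm slot}\,i}(y)\le\tfrac12P(\ld)\sigma_i+C/n .
\end{equation}
For $y>0$ the section of the cup consists of the section of the nozzle and an outer part in $\{x>b\}$. The contribution of the nozzle is computed from the upstream limit in Lemma \ref{ax}. This gives
\begin{equation}\label{split}
\cF_0=\tfrac12\big(W(s)+P(\ld)\big)+\cF_{\rm out}(y)+O(1/n),\qquad 0<y\le n .
\end{equation}

\begin{lem}\label{meter}
$|F(\ld)|\le C/n$ for large $n$. Hence $\ld\to\ld_m$ as $n\to\infty$.
\end{lem}

\begin{proof}
\textbf{Step 1.} Across the outer section, $\psi$ passes from $m$ to $0$. So $e_{\rm out}\ge mQ(\ld)$ by \eqref{cost}. Averaging \eqref{split} over $0<y<n$ and using \eqref{eF}, we get
\[
\cF_0\ge\tfrac12\big(W(s)+P(\ld)\big)+mQ(\ld)-C/n .
\]
Since $R^2-1=\frac54$, \eqref{bottom} yields $F(\ld)\ge-C/n$. In particular $\ld\ge\frac32s$ for large $n$.

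\textbf{Step 2.} Let $\zeta(x)=\min\{m,\frac\ld2(R^2-x^2)_+\}$. It vanishes on the outer wall of the cup. It equals $m$ at $x=b$, because $s/\ld\le\frac23$. By the equality case of \eqref{young}, its energy per unit height is $mQ(\ld)+O(1/n)$.

In the outer part of the cup, compare $\psi$ with $\psi+\eta(y)(\zeta-\psi)$. Here $\eta$ is piecewise linear, equals $1$ on $[1,n-1]$ and vanishes outside $(0,n)$. Minimality gives $\int_0^ne_{\rm out}\,dy\le nmQ(\ld)+C$. Therefore
\begin{equation}\label{upper}
\cF_0\le\tfrac12\big(W(s)+P(\ld)\big)+mQ(\ld)+C/n .
\end{equation}

\textbf{Step 3.} Suppose that the air in the cup reaches the level $y=-d$, where $0<d\le n$. Let $X$ be the first point of $\Gamma$ at that level. Integrating along $\Gamma$ gives $\Phi(X)-\Phi(A)\ge Q(\ld)d$. On the other hand, \eqref{axis} gives $j\le s$ on the axis. Go from $A$ horizontally to the axis, down the axis, and horizontally to $X$. This path gives $\Phi(X)-\Phi(A)\le Q(s)d+C$. Since $\ld\ge\frac32s$, we conclude that $d\le C$.

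So the sections of the cup with $-n<y<-C$ contain no air, and $e_{\rm cup}\ge\frac12P(\ld)R^2$ on them. By \eqref{eF}, $\cF_0\ge\frac12P(\ld)R^2-C/n$. Together with \eqref{upper}, this gives $F(\ld)\le C/n$.
\end{proof}

\subsection{Narrow slots and wide slots}

\begin{lem}\label{narrow}
If $\sigma_i<\sigma^*(m)$, then $\psi\to0$ uniformly in the part $y\le0$ of the $i$th slot as $n\to\infty$.
\end{lem}

\begin{proof}
If a section of the slot contains air, then $e\ge2mQ(\ld)$ by \eqref{cost}. By Lemma \ref{meter}, $2mQ(\ld)-\frac12P(\ld)\sigma_i\ge c>0$ for large $n$. So \eqref{bottom} gives $e-\cF\ge c/2$ on such a section. Every point above a point of the air is in the air. Hence \eqref{eF} shows that the slot contains no air below the level $n-C$.

Let $\mu(y)$ be the maximum of $\psi$ on the section at height $y$. Below the level $n-C$, the function $\psi$ solves \eqref{eq}, is nondecreasing in $y$ and vanishes on both sides of the slot. The weak Harnack inequality for $\mu(y+1)-\psi$ gives $\mu(y)\le\vartheta\mu(y+1)$ for $0\le y\le n-C-1$, with a fixed $\vartheta<1$. So $\mu(0)\to0$.
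\end{proof}

\begin{lem}\label{wide}
Suppose that $\sigma_i>\sigma^*(m)$. There are $\delta>0$ and $n_0$ such that $m\notin S$ whenever $\delta_i=\delta$ and $n\ge n_0$, whatever the parameters of the other slots.
\end{lem}

\begin{proof}
Suppose that there is a subsonic solution. It solves $(P_m)$ for some $\e$, with $\Lambda=1$. Write $V=V_i$ and $\delta=\delta_i$.

\textbf{Step 1.} \emph{The air comes within a bounded distance of the bottom.} Suppose that the sections with $-n<y<-n+L$ contain no air, where $2\le L\le2n$. The energy of $\psi$ in this part of the slot is at least $\frac12P(\ld)\sigma_iL-C$. Consider the profile
\[
\zeta(x)=\min\Big\{m,\ \tfrac\ld2\big(x^2-(c_i+\tfrac1n)^2\big)_+,\ \tfrac\ld2\big(d_i^2-x^2\big)_+\Big\}.
\]
It attains the value $m$, because $2s/\ld\le\frac43<2<\sigma_i$. Inserted as in Step 2 of Lemma \ref{meter}, it gives a competitor with energy at most $2mQ(\ld)L+C$. Since $\frac12P(\ld)\sigma_i-2mQ(\ld)\ge c>0$ for large $n$, minimality gives $L\le C$.

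\textbf{Step 2.} Choose $r_0>0$, independent of $n$, $\delta$ and $\e$, so that $B_{r_0}(V)$ lies in the ridge disc and has the following two properties for $\delta<r_0$.
\begin{itemize}
\item $\psi<m$ in $B_{r_0}(V)$. This is possible because $j<1$.
\item The ratio $|\nabla\psi|/|\nabla\Phi|=x/H$ varies by a factor at most $\frac{16}9$ in $B_{r_0}(V)$. This is possible by \eqref{H}, because $e^{1/2}<\frac{16}9$.
\end{itemize}
Put $r_1=e^{-5}r_0$ and $X_1=V+(0,r_1)$, and let $\delta<r_1/4$.

By Step 1 and the gradient bound, $\psi\ge m/2$ in a disc of fixed radius at a bounded distance from the bottom. Moreover $\psi$ is a nonnegative supersolution in the slot. A chain of weak Harnack inequalities gives
\begin{equation}\label{low}
\psi(X_1)\ge c>0,
\end{equation}
with $c$ independent of $n$, $\delta$ and $\e$.

\textbf{Step 3.} We use the length--area method. Multiply $\Phi$ by a positive constant so that $|\nabla\psi|/|\nabla\Phi|\in[\frac34,\frac43]$ in $B_{r_0}(V)$. Normalize $\Phi$ to vanish at the top of the ridge, and put $w=\Phi+\sqrt{-1}\,\psi$.

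The map $w$ is injective, because each level set of $\psi$ is a single streamline along which $\Phi$ increases. It takes the fluid into the upper half-plane, and it takes the wall monotonically into the real axis. The gradients of $\Phi$ and $\psi$ are orthogonal, so in $B_{r_0}(V)$
\[
\big|\nabla|w|\big|^2\le\tfrac43\det Dw .
\]
Since $j<1$, we have $|w|\le C_1\delta$ in $\overline\Omega\cap B_\delta(V)$.

Let $C_1\delta<t<|w(X_1)|$. The curve $|w|=t$ avoids $B_\delta(V)$ and crosses the segment from the top of the ridge to $X_1$. Follow it from there in both directions. Either it reaches $\p B_{r_0}(V)$, or it joins the two straight sides of the ridge. In the first case $\log|X-V|$ changes by at least $5$. In the second, the polar angle about $V$ changes by $3\pi/2$. In both cases
\[
\int_{\{|w|=t\}\cap B_{r_0}(V)}\frac{d\mathcal H^1}{|X-V|}\ge\frac{3\pi}2 .
\]
Put $\mathcal L=\log\big(|w(X_1)|/(C_1\delta)\big)$. Integrate against $dt/t$, and use the coarea formula and the Cauchy--Schwarz inequality. If $\mathcal L>0$, we obtain
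\[
\frac{3\pi}2\mathcal L\le\Big(\frac43\pi\mathcal L\Big)^{1/2}\Big(\frac{3\pi}2\log\frac{r_0}\delta\Big)^{1/2}.
\]
Thus $\mathcal L\le\frac89\log(r_0/\delta)$, and $\psi(X_1)\le|w(X_1)|\le C\delta^{1/9}$. For small $\delta$ this contradicts \eqref{low}.
\end{proof}

\subsection{Choice of the parameters}

\begin{prop}\label{example}
The parameters can be chosen so that there are fluxes
\[
0<m_1^-<m_1^+<\dots<m_K^-<m_K^+,\qquad m_i^-\notin S,\quad m_i^+\in S .
\]
\end{prop}

\begin{proof}
Consider first the solution of $(P_m)$ with $\e=\frac12$. By \eqref{lam}, (L2) and Lemmas \ref{ax} and \ref{wallest}, we have $j\le C_0m$ on $\Gamma$, on $\overline N\cap\{y\ge2\}$, and on $N_0$ outside the ridge discs. On the $l$th ridge we have $j\le C(\delta_l)m$. The constants $C_0$ and $C(\delta_l)$ do not depend on $n$ or on the other parameters. The nozzle is straight for $y\le2$, so by Lemma \ref{maxsp} the largest of these bounds holds in all of $\Omega$. Decrease $m_0$ so that $C_0m_0<\frac14$.

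We choose the parameters for $i=K,K-1,\dots,1$ in turn.
\begin{itemize}
\item Take $m_i^+\le m_0$ so small that $m_i^+<m_l^-$ and $C(\delta_l)m_i^+<\frac14$ for all $l>i$. Put $m_i^-=m_i^+/2$.
\item By Lemma \ref{expand}, choose $\sigma_i$ with $\sigma^*(m_i^-)<\sigma_i<\sigma^*(m_i^+)$.
\item Take $\delta_i$ from Lemma \ref{wide} for the flux $m_i^-$.
\end{itemize}
Then $m_i^-\notin S$ for all $i$ when $n$ is large.

Now let $m=m_i^+$ and $\e=\frac12$. As shown above, $j$ is bounded independently of $n$, so Lemma \ref{narrow} applies. For $l\le i$ we have $\sigma_l<\sigma^*(m_l^+)\le\sigma^*(m)$. Hence $\psi\to0$ uniformly near the $l$th ridge. As $\delta_l$ is fixed, (L2) gives $j\to0$ on that ridge. On the ridges with $l>i$, and on the other parts of the boundary listed above, $j<\frac14$. By Lemma \ref{maxsp}, $j^*_{1/2}(m)\le\frac14$ for large $n$. So $m_i^+\in S$.
\end{proof}

\section{The proof of the main results}

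\noindent\textbf{Proof of Theorem \ref{T1}.}
By \eqref{phys} and Proposition \ref{crit}, $M_0$ and $q_0$ are continuous and strictly increasing functions of $m\in S$. Since $S$ is open, $m\mapsto M_0$ is a homeomorphism from $S$ onto the open set $\cS$. In particular $M_0$ determines $m$, and uniqueness follows from Proposition \ref{uniq}. The other assertions of (1) were proved in Section 3 and at the start of Section 4.1.

By \eqref{H}, the ratio $M_0/m$ lies between two positive constants. The number $\Ma$ is a continuous increasing function of $j^*$, with limits $0$ and $1$ at $j^*=0$ and $j^*=1$. So (2) follows from Lemma \ref{cont} and Proposition \ref{crit}.

For (3), let fluxes in $\cS$ converge to $M>0$ with $M\notin\cS$. Every limit point of the corresponding normalized fluxes is positive. It does not belong to $S$, since otherwise $M\in\cS$ by continuity. Proposition \ref{crit} gives $j^*\to1$, hence $\Ma\to1$. \qed

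\medskip\noindent\textbf{Proof of Theorem \ref{T2}.}
By Proposition \ref{crit}, $S$ is an interval on which $j^*$ is strictly increasing. Hence $\cS=(0,M_{cr})$ and $\Ma$ is strictly increasing. By Theorem \ref{T1}, $\Ma$ is continuous and has the limits $0$ and $1$ at the endpoints. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{T3}.}
For the nozzle and wall of Proposition \ref{example}, the set $S$ contains all small fluxes and every $m_i^+$, but no $m_i^-$. So it has at least $K+1$ components, and so does its homeomorphic image $\cS$. The wall is horizontal near the axis and near infinity, and $g$ is decreasing. A vertical translation and a dilation give the normalization $g_0(0)=0$, $g(b)=1$ of \cite{CDZ}. They only multiply $\cS$ by a positive constant. \qed

\end{document}
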